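\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Positive curvature on Eschenburg orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Most of the classical examples with positive sectional curvature are quotients of compact Lie groups, with a metric obtained by shrinking a biinvariant one along a subgroup. When such a metric has planes of zero curvature, one would like to know whether this is the fault of the space or of the metric. We study this question for the 6-dimensional orbifolds introduced by Florit and Ziller in \cite{FZ}.

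Let $p,q,a,b\in\Z^3$ with $\sum p_i=\sum q_i$ and $\sum a_i=\sum b_i$, and write $z^p=\diag(z^{p_1},z^{p_2},z^{p_3})$. A 2-torus acts on $\SU(3)$ by
$$
(z,w)\cdot g=z^pw^a\,g\,\bar z^{\,q}\bar w^{\,b}.
$$
By Theorem A in \cite{FZ}, the action is almost free exactly when $p-q_\sigma$ and $a-b_\sigma$ are linearly independent for each permutation $\sigma$ of the entries, which we always assume. The quotient $O^{a,b}_{p,q}$ is then an orbifold, and the base of a circle fibration of the Eschenburg space $E_{p,q}$. Its singular locus is made up of some of six points, indexed by $S_3$, and some of nine 2-spheres, which join points of opposite parity.

Following Wulle and Zarei \cite{WZ}, we associate to $O^{a,b}_{p,q}$ two solid, possibly degenerate, triangles $P,Q\subset\R^2$, with vertices
$$
P_i=(p_i,a_i),\qquad Q_i=(q_i,b_i).
$$
They have the same centroid. One of Eschenburg's metrics \cite{Es} has positive curvature on $O^{a,b}_{p,q}$ precisely when an edge of one triangle is disjoint from the other triangle; cf.\ \cite{Ye} and \cite[Section 3]{WZ}. This fails on a nonempty open set of parameters, for instance whenever the triangles form a six-pointed star.

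\bigskip

We show here that Eschenburg's condition can almost always be dropped. By an {\it incidence} we mean a pair consisting of a vertex of one triangle and an edge of the other that contains it.

\begin{main}
If $P$ and $Q$ have at most one incidence, then $O^{a,b}_{p,q}$ admits an orbifold metric with positive sectional curvature.
\end{main}

Two incidences impose two independent collinearity conditions. Thus Theorem A covers all parameters outside an algebraic set of codimension two.

Florit and Ziller asked whether a circle quotient of a positively curved Eschenburg manifold can have a single singular point. They excluded this in cohomogeneity one (\cite[Theorem C]{FZ}, see also \cite{Ye}), and asked what would lie behind such a difference between non-negative and positive curvature. Wulle and Zarei settled the first question in \cite[Theorem A]{WZ}: if an Eschenburg metric on $O^{a,b}_{p,q}$ is positively curved and the singular locus is nonempty, then it contains vertices of both parities, and if it contains only two vertices, it also contains the sphere joining them. Theorem A implies that these restrictions come from the choice of metric, and not from positive curvature.

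\begin{main}
In each of the following cases, $E_{p,q}$ is a manifold, $O^{a,b}_{p,q}$ admits positive sectional curvature, and its singular locus consists of:
\begin{itemize}
\item[$i)$] One point, with group $\Z_5$, if $p=(1,1,0)$, $q=(0,0,2)$, $a=(-1,2,0)$, $b=(-1,1,1)$;
\item[$ii)$] Two points of opposite parity, with groups $\Z_{2n-1}$ and $\Z_{2n+3}$, if $p,q,b$ are as in $i)$ and $a=(-n,n+1,0)$, $n\ge2$;
\item[$iii)$] Two points of the same parity, with groups $\Z_7$ and $\Z_{13}$, if $p=(2,0,-2)$, $q=(1,1,-2)$, $a=(0,2,-2)$, $b=(-1,2,-1)$;
\item[$iv)$] Three points of the same parity, with groups $\Z_7$, $\Z_{19}$ and $\Z_{49}$, if $p=(4,-1,-3)$, $q=(2,2,-4)$, $a=(1,3,-4)$, $b=(-2,4,-2)$.
\end{itemize}
\end{main}

The natural remaining question is whether every $O^{a,b}_{p,q}$ admits positive curvature, and we have not been able to decide it. One case that stays open is the example in \cite[Section 4]{FZ} with one singular point of order 3, where the vertices of $P$ are the midpoints of the edges of $Q$. Our construction does not preserve the 2-torus of isometries of the Eschenburg metrics, and we make no claim about the curvature of $E_{p,q}$.

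\smallskip

The proof starts with a two-sided Cheeger deformation, of the kind introduced by Wilking \cite{Wi} and studied on Eschenburg spaces in \cite{Ke} and \cite{DJ}. In Section 2 we arrange that its zero curvature planes form a 4-torus, foliated by dense flats isometric to $\R^2$. We then use the scheme of Brendle and Hung \cite{BH}, see also \cite{GFL1,GFL2}: perturb the metric, minimize the second order term of the curvature over nearby planes, and use a further perturbation to replace the result by its average along the flats. The new point, in Section 3, is that a flat which does not close up carries a perturbation with positive average, coming from a parallel normal field in the Lie group. In Section 4 we extend this perturbation to the orbifold, and Section 5 contains the examples.

\section{Preliminaries}

Let $G=\SU(3)$, let $T$ be its diagonal torus, and let $K=\mathrm{S}(\mathrm{U}(2)\times\mathrm{U}(1))$. We translate the triangles so that their centroid is $0$, which does not change the action. Then $O=O^{a,b}_{p,q}=G/U$, where $U\subset T\times T$ acts by $(d_1,d_2)\cdot g=d_1gd_2^{-1}$. Here $U$ is generated by the diagonal copy of the center of $G$ and by the torus with Lie algebra
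$$
\mathfrak u=\{(i\diag(\ell(P_j)),\,i\diag(\ell(Q_j))):\ell\in(\R^2)^*\}.
$$
Relabeling the vertices of either triangle gives an isomorphic orbifold. The 2-torus $S=(T\times T)/U$ acts on $O$, and we regard the elements of its Lie algebra $\fs$ as vector fields. If no entry of $g$ has modulus one, then at most one entry vanishes, and so the isotropy group of $g$ in $T\times T$ is the diagonal center. In this case $[g]$ is a regular point with a free $S$-orbit.

Fix a biinvariant metric on $G$, numbers $t,t'>0$, and a positive definite symmetric map $B\colon\fs^*\to\fs$. Give $\hat G=K\times G\times K\times S$ the biinvariant product metric in which the two copies of $K$ are scaled by $1/t$ and $1/t'$, and $S$ has the metric $B^{-1}$. The map
$$
\hat G\to O,\qquad (k,g,k',r)\mapsto r\cdot[kgk'],
$$
is the quotient by the almost free isometric action of $H=K\times K\times T\times T$ given by
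$$
(k,g,k',r)\mapsto(d_1kk_1^{-1},\ k_1gk_2^{-1},\ k_2k'd_2^{-1},\ r\,[d_1,d_2]^{-1}).
$$
Let $\gamma$ be the induced metric on $O$. It is invariant under $S$ and under complex conjugation.

After left translation, a covector at $[g]$ is an element $\mu\in\mathfrak{su}(3)$ for which $m(\mu)=(\diag(\Ad_g\mu),-\diag\mu)$ is orthogonal to $\mathfrak u$. Then $m(\mu)\in\fs^*$ is the restriction of the covector to the $S$-orbit. The horizontal lift to $(1,g,1,1)$ of the dual vector is
\begin{equation}\label{lift}
\big(t(\Ad_g\mu)_\fk,\ \mu,\ t'\mu_\fk,\ Bm(\mu)\big).
\end{equation}
By O'Neill's formula, $\sec_\gamma(X,Y)\geq\frac14|[\hat X,\hat Y]|^2$ for orthonormal $X,Y$, where the bracket of the lifts is taken in the Lie algebra. Conversely, if the lifts commute, they exponentiate to a totally geodesic flat in $\hat G$. The action fields of $H\times S$ are differences of right and left invariant fields, and hence have constant inner product with $\hat X$ and $\hat Y$ along this flat. So the flat is horizontal, and projects to a totally geodesic flat in $O$; cf.\ \cite{Ta}.

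\medskip

The metric $\gamma$ singles out the edges $e=[P_1,P_2]$ and $e'=[Q_1,Q_2]$, and we now explain how to choose them. A {\it chord} of $(e,e')$ is a pair $(r_1,r_2)\in e\times e'$ with
$$
r_2\in[P_3,-P_3-r_1]\quad\text{and}\quad r_1\in[Q_3,-Q_3-r_2].
$$
Notice that $-P_3-r_1$ is the reflection of $r_1$ in the midpoint of $e$. Thus $r_1,r_2\in P\cap Q$, and if $r_1$ is an endpoint of $e$, then $r_2$ lies on the edge of $P$ opposite to $r_1$. We call $(e,e')$ {\it good} if $e\cap e'=\emptyset$ and there is no chord in which $r_1$ or $r_2$ is one of the six vertices.

\begin{lem}\label{good}
Suppose that there is at most one incidence, and that each edge of each triangle meets the other triangle. Then both triangles are nondegenerate, and there is a good pair of edges.
\end{lem}

\begin{proof}
We will use that a segment which contains no vertex of a triangle misses one of its edges. If $P$ were degenerate, each of its points would lie on two of its edges. It would then contain no vertex of $Q$, and hence miss an edge of $Q$. So $P$ is nondegenerate, and likewise $Q$.

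At most one vertex of each triangle lies in the other. Indeed, suppose that $P_1,P_2\in Q$, and let $\ell_1,\ell_2,\ell_3$ be the barycentric coordinates of $Q$. At most one of the six numbers $\ell_k(P_1),\ell_k(P_2)$ is zero. For two values of $k$ both are positive, and then $\ell_k(P_3)\le0$ since $P$ meets each edge of $Q$. For the third value we get $\ell_k(P_3)\geq1$, and so $\sum_i\ell_k(P_i)>1$. But this sum is $1$, as the centroids agree.

Choose vertices $P_*,Q_*$ such that none of the other four lies in $P\cap Q$, and let $f,f'$ be the opposite edges. By symmetry, we can assume that no vertex of $P$ lies on an edge of $Q$. Let $e$ be an edge of $P$ that misses $f'$. If $(e,f')$ is not good, it has a chord with $r_1=P_*$ or $r_1=Q_*$.

{\it Case 1: $r_1=P_*$.} Then $r_2\in f\cap f'$, and $P_*$ is an interior point of the segment $[Q_*,-Q_*-r_2]$. It follows that $Q_*\notin f$. Otherwise the barycentric coordinate of $P$ that belongs to $P_*$ would be $0$ and $1$ at the ends of this segment, and hence less than $1$ at $P_*$.

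{\it Case 2: $r_1=Q_*\in e$.} The vertex of $P$ opposite to $e$ is not in $Q$. If it were, the midpoint of $e$ would lie in the interior of $-\frac12Q\subset Q$ while its endpoints lie outside $Q$, and $e$ would cross $f'$. We can therefore take $P_*$ to be an endpoint of $e$. Again $Q_*\notin f$, since there is only one incidence.

In both cases there is an edge $e'$ of $Q$ that misses $f$, and we claim that $(f,e')$ is good. If not, it has a chord $(r,Q_*)$, so that $r\in f\cap f'$ and $Q_*\in[P_*,-P_*-r]$. Here $f\cap f'=\{r\}$, since no endpoint of either edge lies on the other. In Case 1 we obtain $|Q_*+r/2|\le|P_*+r/2|<|Q_*+r/2|$, which is absurd. In Case 2, $Q_*\in e\setminus\{P_*\}$ forces $-P_*-r$, and hence $r$, to be an endpoint of $f$. This contradicts $r\in Q$.
\end{proof}

\section{Planes of zero curvature}

Let $\ZZ$ be the set of zero curvature planes of $\gamma$. For $z\in\ZZ$ we denote the plane by $E_z$ and its foot point by $\iota(z)$.

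By \eqref{lift}, the covectors dual to $E_z$ form a Cartan subalgebra. We can thus write $\iota(z)=[g]$ with $g=v^{-1}u$ and $u,v\in G$, in such a way that these covectors are
$$
\mu_\lambda=u^{-1}\,i\diag(\lambda)\,u,\qquad \lambda\in\R^3,\ \textstyle\sum\lambda_k=0.
$$
The pair $(v,u)$ is unique up to $U$ and the left action of the normalizer of $T$. The condition that the $\mu_\lambda$ be covectors on $O$ reads
\begin{equation}\label{hor}
\sum_j|v_{kj}|^2P_j=\sum_j|u_{kj}|^2Q_j=:r_k,\qquad k=1,2,3.
\end{equation}
Let $v_k\in\mathbb C^2$ consist of the first two entries of the $k$-th row of $v$. The upper block of $\Ad_g\mu_\lambda$ is $i\sum\lambda_kv_k^*v_k$, where $\sum v_k^*v_k=I$, and $[v_1^*v_1,v_2^*v_2]$ has norm $\sqrt2\,|v_{13}v_{23}v_{33}|$. The same holds for $u$. So the $\fk$-components in \eqref{lift} commute if and only if the third columns of $v$ and $u$ each contain a zero.

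If $v_{k3}=0$, then $r_k\in e\cap Q$, and if $u_{k3}=0$, then $r_k\in e'\cap P$. In particular, $\gamma$ has positive curvature if $e$ misses $Q$ or $e'$ misses $P$. By Lemma \ref{good}, {\it we can assume from now on that the triangles are nondegenerate, that $(e,e')$ is good, and that $\ZZ\neq\emptyset$.}

As $e\cap e'=\emptyset$, the two zeros lie in different rows, say $v_{13}=u_{23}=0$. The matrices $(|v_{kj}|^2)$ and $(|u_{kj}|^2)$ then have the form
\begin{equation}\label{mod}
\begin{pmatrix}\bar s&s&0\\ \beta s&\beta\bar s&\bar\beta\\ \bar\beta s&\bar\beta\bar s&\beta\end{pmatrix},
\qquad
\begin{pmatrix}\beta's'&\beta'\bar s'&\bar\beta'\\ \bar s'&s'&0\\ \bar\beta's'&\bar\beta'\bar s'&\beta'\end{pmatrix},
\end{equation}
where in this display $\bar s$ stands for $1-s$, and so on. Equation \eqref{hor} says that $r_1=(1-s)P_1+sP_2$ and $r_2=(1-s')Q_1+s'Q_2$ satisfy
\begin{equation}\label{chord}
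r_2=(1-2\beta)P_3-\beta r_1,\qquad r_1=(1-2\beta')Q_3-\beta'r_2.
\end{equation}
Thus $(r_1,r_2)$ is a chord, and $s,s',\beta,\beta'\in(0,1)$ because $(e,e')$ is good.

\begin{lem}\label{unique}
The solution $(s,s',\beta,\beta')$ of \eqref{chord} is unique, and the linearized system has only the zero solution.
\end{lem}

\begin{proof}
We have $(1-\beta\beta')r_1=(1-2\beta')Q_3-\beta'(1-2\beta)P_3$, and similarly for $r_2$. So $s$ and $s'$ are smooth functions of $\beta,\beta'$. Applying the linear form $\ell$ that equals $-1$ on $e$ gives $(1-2\beta')(\ell(Q_3)+1)=-3\beta\beta'$. In terms of $X=1/\beta>1$ and $Y=1/\beta'>1$, this equation and its symmetric counterpart prescribe $X(Y-2)$ and $Y(X-2)$. Their difference fixes $X-Y$, and along a line $X-Y=\mathrm{const}$ the function $X(Y-2)$ has derivative $X+Y-2>0$.
\end{proof}

Unitarity determines $v$ and $u$ from \eqref{mod} up to multiplication by $T$ on both sides, and there are real representatives $v_0,u_0\in\SO(3)$. Hence the points of $\ZZ$ are given by
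\begin{equation}\label{par}
g=d_1v_0^{-1}\diag(e^{i\phi_1},e^{i\phi_2},e^{i\phi_3})\,u_0d_2^{-1},\qquad d_1,d_2\in T,\quad\textstyle\sum\phi_k=0.
\end{equation}
This exhibits $\ZZ$ as a 4-torus, finitely covered by $T\times S$. The fibers of
$$
\theta=(\theta_1,\theta_2)=(\phi_1-\phi_3,\phi_2-\phi_3)\colon\ZZ\to\R^2/2\pi\Z^2
$$
are the $S$-orbits. The function $\rho=|g_{33}|^2$ has the constant value $\beta\beta'\in(0,1)$ on $\iota(\ZZ)$.

The map $m(\lambda):=m(\mu_\lambda)$ is given by multiplying the row vector $\lambda$ with the matrices \eqref{mod}, and so is the same at all points of $\ZZ$. Set
$$
\alpha(\lambda)=\lambda_1-\beta\lambda_2-(1-\beta)\lambda_3,\qquad
\alpha'(\lambda)=\lambda_2-\beta'\lambda_1-(1-\beta')\lambda_3.
$$
The third columns in \eqref{mod}, and then the differences of the first two, show that $\ker m$ is at most a line, and that
\begin{equation}\label{ker}
0\ne\lambda\in\ker m\ \Longrightarrow\ \lambda_1\lambda_2\lambda_3\neq0,\ \ \alpha(\lambda)=2\lambda_1,\ \ \alpha'(\lambda)=2\lambda_2,\ \ s=s'=\tfrac12.
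\end{equation}

\begin{prop}\label{bott}
The points of $\iota(\ZZ)$ are regular and have free $S$-orbits. The kernel of the Hessian of $\sec_\gamma$ at $z\in\ZZ$, as a function on the Grassmann bundle, is $T_z\ZZ$.
\end{prop}

\begin{proof}
Suppose that $|g_{ij}|=1$. Then a circle in $T\times T$ fixes $g$, so a nonzero element of $\fs$ vanishes at $[g]$, and $m$ is not onto. By \eqref{ker}, $s=s'=\frac12$. Moreover, the $i$-th column of the first matrix in \eqref{mod} must equal the $j$-th column of the second one. This is impossible for $s=s'=\frac12$, which proves the first claim.

A null vector of the Hessian annihilates the differentials of the commutators of the components of \eqref{lift}. For the second component this means, by the root space decomposition, that it is tangent to the manifold of Cartan subalgebras. It is therefore represented by a variation $(\dot v,\dot u)$ that satisfies the linearization of \eqref{hor}. The $\fk$-components give $\dot v_{13}=\dot u_{23}=0$. By Lemma \ref{unique}, $s,s',\beta,\beta'$ are then constant to first order, and the vector is tangent to $\ZZ$.
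\end{proof}

The map $\iota$ is not an embedding, and we need to describe how it fails to be one. Let $F_0$ be the set of four points with $\theta=-\theta$. For $V\in\fs$, let $V^\perp$ be its component normal to $E_z$. We write $\nabla_1,\nabla_2$ for the covariant derivatives along an orthonormal basis of $E_z$.

\begin{prop}\label{str}
For a suitable choice of $t,t'$ and $B$ the following holds.
\begin{itemize}
\item[$(a)$] The flats are the leaves of a linear foliation of $\ZZ$. Each leaf is dense and isometric to $\R^2$, and $\theta$ restricts on it to an affine covering map.
\item[$(b)$] If $\iota$ is not an immersion at $z$, then $\theta(z)\in F_0$, and $\fs$ has a basis $V_1,V_2$ such that, at $z$, $V_2^\perp=0$ and $V_1^\perp,\nabla_1V_2^\perp,\nabla_2V_2^\perp$ are linearly independent.
\item[$(c)$] There is a closed analytic subset $C\subset\R^2/2\pi\Z^2$ such that $z$ has the same foot point as some $z'\ne z$ if and only if $\theta(z)\in C\setminus F_0$. In this case $z'$ is unique, $\theta(z')=-\theta(z)$, and $E_z\cap E_{z'}=0$.
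\item[$(d)$] There is a finite set $F=-F\supset F_0$ such that $C\setminus F$ is a smooth curve, over which the two sheets of $\iota(\ZZ)$ intersect cleanly in a 3-manifold $Y$. If $w\in E_z$ and $w'\in E_{z'}$ are nonzero and tangent to $Y$, and $V=w-w'$ is tangent to the $S$-orbit, then $\Hess\rho\,(w,V)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
$(a)$ The geodesic with initial covector $\mu=\mu_\lambda$ reaches, at time one, the point
$$
\exp(Bm(\lambda))\cdot[\exp(t(\Ad_g\mu)_\fk)\,g\exp(\mu)\exp(t'\mu_\fk)].
$$
Now $(\Ad_g\mu)_\fk$ is the sum of $i\alpha(\lambda)\,v^{-1}\diag(1,0,0)\,v$ and a diagonal matrix that commutes with $K$, and similarly for $\mu_\fk$. So the flats are linear in the coordinates \eqref{par}. Their velocities are $(\Theta\lambda,\,L\lambda+Bm(\lambda))\in\R^2\oplus\fs$, where $L$ does not depend on $B$ and
$$
\Theta\lambda=(\lambda_1-\lambda_3+t\alpha(\lambda),\ \lambda_2-\lambda_3+t'\alpha'(\lambda)).
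$$
In the variables $\lambda_1-\lambda_3,\lambda_2-\lambda_3$, the map $\Theta$ has determinant $(1+t)(1+t')-tt'\beta\beta'>0$. By \eqref{ker}, for almost all $(t,t')$ the space $\Theta(\ker m)$ contains no nonzero rational vector. Fix such $t,t'$. Then each nonzero lattice vector of the torus $\ZZ$ is tangent to the leaves only for a null set of $B$. Since $m\neq0$, each nontrivial character of $\ZZ$ is constant on the leaves only for a null set of $B$. So almost every $B$ will do.

$(b)$ Expanding $|g_{13}|^2$, $|g_{31}|^2$ and $|g_{11}|^2$ in \eqref{par}, we see that
\begin{equation}\label{cay}
c=(\cos\theta_1,\ \cos\theta_2,\ \cos(\theta_1-\theta_2))
\end{equation}
is the pull back of a smooth $S$-invariant map on $O$. We also use Jarlskog's invariant $J=\operatorname{Im}(g_{11}g_{22}\bar g_{12}\bar g_{21})$, see \cite{Ja}. By unitarity, any other choice of two rows and two columns gives $\pm J$. Over $F_0$ we can take $g$ real, and differentiating \eqref{par} there gives
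$$
\partial J/\partial\theta_1=\pm v_{11}v_{12}\,g_{31}g_{32}g_{33},\qquad
\partial J/\partial\theta_2=\pm u_{21}u_{22}\,g_{13}g_{23}g_{33}.
$$
Since $g_{33}\neq0$ and $g$ has at most one zero entry, we have $dJ\neq0$ at the points of $F_0$.

For $X\in E_z$, \eqref{cay} gives $|dc(X)|\ge\mathrm{const}\cdot\dist(\theta,F_0)|X|$, with a positive constant. As $dc(V)=0$, it follows that
\begin{equation}\label{low}
|V^\perp|\geq\mathrm{const}\cdot\dist(\theta,F_0)\,|V|,\qquad V\in\fs.
\end{equation}
So $\iota$ is an immersion away from $F_0$. Over $F_0$, the plane $E_z$ is not the tangent plane of the orbit, because $dJ|_{E_z}\ne0$. Hence $V^\perp$ vanishes on at most a line $\R V_2$. If we had $\nabla_XV_2^\perp=\kappa V_1^\perp$ with $X\neq0$, then $(V_2-\tau\kappa V_1)^\perp$ would be $O(\tau^2)$ at $\exp(\tau X)$, contradicting \eqref{low}.

$(c)$ Let $C=\{J=0\}$. Since $c$ determines $\theta$ up to sign and $S$ acts freely, $z'$ is unique and $\theta(z')=-\theta(z)\notin F_0$. Conjugation sends $\theta$ to $-\theta$ and $J$ to $-J$, so $J(z)=0$. Conversely, suppose that $J(z)=0$. Use $T\times T$ to make real a row and a column of $g$ that contain no zero. Then $g$ is real, and the conjugate plane has the same foot point.

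Let $X\in E_z\cap E_{z'}$ correspond to $\lambda$ at $z$ and to $\lambda'$ at $z'$. Applying $dc$ gives $\lambda'=-\lambda$. The covector dual to $X$ determines both $m(\lambda)$ and the set of entries of $\lambda$. Thus $m(\lambda)=0$ and $\lambda_1\lambda_2\lambda_3=0$, and so $\lambda=0$ by \eqref{ker}.

$(d)$ From $J=\pm\operatorname{Im}(g_{11}g_{33}\bar g_{13}\bar g_{31})$ we see that $e^{i(\theta_1+\theta_2)}J$ is a polynomial of degree at most two in each of $e^{i\theta_1}$ and $e^{i\theta_2}$. If $J$ and $dJ$ had infinitely many common zeros, it would have a repeated factor with a zero on the torus. If this factor involves both variables, the polynomial is a square and $J$ does not change sign, although it is odd and nonzero. If it involves only $\theta_k$, then oddness places the double root at $\theta_k=0$ or $\pi$, and $dJ$ vanishes at a point of $F_0$. Thus $dJ\neq0$ on $C$ outside a finite set. Away from this set and $F_0$, the two sheets are, modulo $S$, graphs over the same piece of the image of $c$, on which $J$ takes opposite values. Hence they intersect cleanly along $J=0$.

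For the last claim we can assume that $g\in\SO(3)$. Conjugation interchanges the sheets and is $-1$ on the tangent plane of the orbit. It therefore interchanges $w$ and $w'$, and $w_0=(w+w')/2\ne0$ is tangent to the curve in which $Y$ meets the totally geodesic image of $\SO(3)$. This curve does not depend on $t,t',B$. Since $\rho$ is constant on the flats, $\Hess\rho$ vanishes on $E_z$ and on $E_{z'}$, and so
$$
\Hess\rho\,(w,V)=-2\Hess\rho\,(w_0,w_0).
$$
In Euler angles $(\psi,\varphi,\psi')$ with $g_{33}=\cos\varphi$, and dual coordinates $(\zeta,\zeta_0,\zeta')$, the cometric on $\SO(3)$ is a multiple of
$$
\zeta_0^2+\frac{\zeta^2+\zeta'^2-2\zeta\zeta'\cos\varphi}{\sin^2\varphi}+t\zeta^2+t'\zeta'^2.
$$
Its $\varphi$-derivative is $2(\zeta-\zeta'\cos\varphi)(\zeta'-\zeta\cos\varphi)/\sin^3\varphi$. So $\Hess\rho\,(w_0,w_0)$ vanishes only if the $(\psi,\psi')$-components of $w_0$ are proportional to $(t\cos\varphi,1+t')$ or to $(1+t,t'\cos\varphi)$. At a given point this happens only for a null set of $(t,t')$. Choose $(t,t')$ so that it fails at one point of each of the finitely many smooth arcs of $C\setminus F_0$. The condition is analytic and semialgebraic along these arcs, and so it holds at only finitely many points, which we include in $F$.
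\end{proof}

We fix such a metric $\gamma$ for the rest of the proof.

\section{Perturbations along a flat}

Consider a totally geodesic flat, with Euclidean coordinates $x_1,x_2$ and tangent planes $E$. For a symmetric 2-tensor $k$ on the flat, a symmetric 2-tensor $A$ with values in its normal bundle, and a normal field $\xi$, set
\begin{gather*}
\delta k=\partial_1\partial_2k_{12}-\tfrac12\partial_1^2k_{22}-\tfrac12\partial_2^2k_{11},\qquad
\det A=\la A_{11},A_{22}\ra-|A_{12}|^2,\\
D\xi(X,Y)=\nabla^2_{X,Y}\xi+R(\xi,X)Y.
\end{gather*}
Thus $\delta$ is the linearized Gauss curvature, and $D\xi$ is the first variation of the second fundamental form in the direction $\xi$. We define $\delta A$ by the same formula as $\delta k$, with covariant derivatives. We have $\delta\circ\Sym\nabla=0$ on 1-forms, and
\begin{equation}\label{green}
\la D\eta,\xi\ra-\la\eta,D\xi\ra=\Sym\nabla\big(\la\nabla\eta,\xi\ra-\la\eta,\nabla\xi\ra\big).
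\end{equation}

Let $h$ be a symmetric 2-tensor on the ambient space with $h|_E=0$ along the flat. In the metric $\gamma+\e h$ the flat has second fundamental form $\e A_h+O(\e^2)$, where
$$
2\la A_h(X,Y),\xi\ra=(\nabla_Xh)(Y,\xi)+(\nabla_Yh)(X,\xi)-(\nabla_\xi h)(X,Y).
$$
Equivalently, for every vector field $\xi$,
\begin{equation}\label{lie}
(\mathcal L_\xi h)|_E=2\Sym\nabla\big(h(\xi,\cdot)|_E\big)-2\la A_h,\xi\ra.
\end{equation}

\begin{lem}\label{exp}
Let $h'$ be any symmetric 2-tensor and $\xi$ a normal field. The curvature of $\gamma+\e h+\e^2h'$ on the tangent planes of the surface $\exp(\e\xi)$ is $\e^2\big(\Phi(A_h,\xi)+\delta(h'|_E)\big)+O(\e^3)$, where
$$
\Phi(A,\xi)=-\delta\la2A+D\xi,\xi\ra-\det(A+D\xi).
$$
\end{lem}

\begin{proof}
The second fundamental form of the surface is $\e(A_h+D\xi)+O(\e^2)$. Its induced metric is Euclidean to first order, with second order term
$$
\la\nabla\xi,\nabla\xi\ra-\la R(\xi,\cdot)\,\cdot\,,\xi\ra+(\mathcal L_\xi h+h')|_E.
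$$
The first two summands equal $\frac12\Hess|\xi|^2-\la D\xi,\xi\ra$. The claim now follows from \eqref{lie} and the Gauss equation.
\end{proof}

In non-negative curvature, the sectional curvature vanishes to first order at $(E,0)$ as a function of the plane and of $\e$, and the lemma computes its quadratic Taylor term. Locally every $A$ is of the form $A_h$. Hence the value of $\Phi(A,\xi)$ at a point depends on $\xi$ only through $(\xi,\nabla\xi)$. It is a quadratic polynomial in these variables, whose leading part $\Phi(0,\xi)\geq0$ is half the Hessian of $\sec_\gamma$. We denote its pointwise infimum by
$$
\Phi(A)=\inf_\xi\Phi(A,\xi).
$$

Now fix a leaf of $\ZZ$. Let $y$ assign, linearly, a 1-form $y_V$ on the leaf to each $V\in\fs$. We call $(A,y)$ {\it admissible} if
$$
\la A,V\ra=\Sym\nabla y_V\quad\text{for all }V\in\fs.
$$
If $h|_E=0$ on all of $\ZZ$, then $(\mathcal L_Vh)|_E=0$, and so $A_h$ and $y_V=h(V,\cdot)|_E$ form an admissible pair by \eqref{lie}.

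By Proposition \ref{bott}, the kernel of $\Phi(0,\cdot)$ consists of the 1-jets of the fields $V^\perp$. We have $DV^\perp=0$, and so $\Phi(A,V^\perp)=\Phi(A,0)$ for an admissible pair. Thus the infimum is attained, and $\Phi(A)$ is a quadratic form in $A$, $\nabla A$ and $\delta A$ whose coefficients are smooth on $\ZZ$. In particular, $\int\Phi(A)$ is continuous on admissible pairs with respect to
$$
\|A\|^2=\int|A|^2+|\nabla A|^2+|\delta A|^2.
$$

By \eqref{green}, a normal field $\eta$ gives the admissible pair
$$
(D\eta,y^\eta),\qquad y^\eta_V=\la\nabla\eta,V^\perp\ra-\la\eta,\nabla V^\perp\ra,
$$
and $\Phi(A+D\eta,\xi)=\Phi(A,\xi+\eta)+\delta\la2A+D\eta,\eta\ra$. So if $\eta$ has compact support, adding this pair does not change $\int\Phi(A)$. We call this operation a {\it displacement}.

\begin{prop}\label{mode}
There is a compactly supported admissible pair $(A,y)$ on the leaf such that:
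\begin{itemize}
\item[$(a)$] $\int\Phi(A)>0$;
\item[$(b)$] $(A,y)$ vanishes near $\theta^{-1}(F)$;
\item[$(c)$] $y_V(w)=0$ over $C\setminus F$, with $w$ and $V$ as in Proposition \ref{str} $(d)$.
\end{itemize}
\end{prop}

\begin{proof}
{\it Step 1: A bounded pair on the whole leaf.} Lift the leaf to a horizontal flat in $\hat G$. Its tangent plane projects onto a Cartan subalgebra of $\mathfrak{su}(3)$, and we rotate the coordinates so that $\partial_2$ is in the kernel of a root. In the left invariant frame, $\nabla_X=\partial_X+\frac12\operatorname{ad}_X$. Hence there is a parallel unit normal field $W$ on $\R^2$ with values in the corresponding root space. It satisfies
$$
[\partial_2,W]=0,\qquad R(\partial_2,W)=0,\qquad R(W,\partial_1)\partial_1=\kappa W,\quad\kappa>0.
$$
Define $\hat A_{12}=W$ and $\hat A_{11}=\hat A_{22}=0$. Then, in $\hat G$,
\begin{equation}\label{up}
\Phi(\hat A,\xi)=1+2\la R(\xi,\partial_1)\partial_2,W\ra+\Phi(0,\xi)=1+\Phi(0,\xi)\geq1.
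\end{equation}
Let $V$ be an action field of $H\times S$. The function $\la W,V\ra$ is independent of $x_2$, because $[\partial_2,W]=0$, and the Jacobi equation gives $\partial_1^2\la W,V\ra=-\kappa\la W,V\ra$. Therefore $\la\hat A,V\ra=\Sym\nabla\hat y_V$ for
$$
\hat y_V=-2\kappa^{-1}\,\partial_1\la W,V\ra\,dx_2.
$$

Near a point where $\iota$ is an immersion, the action fields are linearly independent modulo the flat, so the flat lies in a local transversal to the orbits of $H\times S$. An invariant tensor $\hat h$ can be prescribed freely along the transversal. Choose it so that $\hat h|_E=0$ and $\hat h(V,\cdot)|_E=\hat y_V$ along the flat. By \eqref{lie}, $A_{\hat h}-\hat A$ is orthogonal to the orbits. We can then choose the derivatives of $\hat h$ in the remaining directions of the transversal so that $A_{\hat h}=\hat A$.

Adding $\e\hat h$ to the metric of $\hat G$ induces, locally, an $S$-invariant metric $\gamma+\e h+\e^2h'+O(\e^3)$ on $O$. Here $h$ is the restriction of $\hat h$ to horizontal vectors, and $h'|_E=-k$, where $k(X,X)$ is the squared norm of the linear form $V\mapsto\hat y_V(X)$ on the vertical space. Thus $h|_E=0$, and we obtain an admissible pair $A=A_h$, $y_V=h(V,\cdot)|_E$. Identify vertical vectors with elements of the Lie algebra of $H$, and denote vertical components by a superscript $\mathrm v$. Comparing \eqref{lie} in $\hat G$ and in $O$, for basic fields $\hat X$ and $\hat\xi$, gives
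$$
\la A(X,X),\xi\ra=\la\hat A(\hat X,\hat X),\hat\xi\ra+\hat y_{[\hat X,\hat\xi]^{\mathrm v}}(X),\qquad y_V=\hat y_V-\hat y_{V^{\mathrm v}}.
$$
These formulas are tensorial and do not involve the choice of $\hat h$. So $A$, $y$ and $k$ are smooth on the entire leaf, and all their covariant derivatives are bounded. By O'Neill's formula, the curvature of any smooth family of planes starting at $E$ is at least that of its horizontal lifts for the perturbed metrics. Lemma \ref{exp} and \eqref{up} therefore give
\begin{equation}\label{down}
\Phi(A)\geq1+\delta k.
\end{equation}
By continuity, admissibility and \eqref{down} hold on all of $\R^2$.

\smallskip

{\it Step 2: Compact support.} Let $V_1,V_2$ be a basis of $\fs$, and write $y_j=y_{V_j}$. Given a function $\chi$, let $V_j^*$ be normal fields with $\la V_j^*,V_l\ra=\delta_{jl}$ near the support of $d\chi$. Then
\begin{equation}\label{cut}
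\Big(\chi A+\sum_j\Sym(d\chi\otimes y_j)\,V_j^*,\ \ \chi y\Big)
\end{equation}
is admissible. Take $\chi=1$ on the disc of radius $r$ and $\chi=0$ outside the disc of radius $r+1$. We can make $\chi$ constant on a small disc of fixed radius around each point of the lattice $\theta^{-1}(F_0)$, with derivatives bounded independently of $r$. Outside these small discs, the $V_j^*$ can be chosen with bounded derivatives. By \eqref{down} and the divergence theorem, the integral of $\Phi$ for the pair \eqref{cut} is at least $\pi r^2-O(r)$. Replacing $(A,y)$ by this pair, for large $r$, we get $(a)$.

\smallskip

{\it Step 3: The points over $F$.} Only finitely many of them lie in the support. We treat them one at a time, taking the point to be $x=0$.

If $\iota$ is an immersion at $0$, the $V_j^*$ can be chosen smooth. A displacement with suitable $\nabla\eta(0)$ and $\Sym\nabla^2\eta(0)$ makes $y(0)=0$ and $A(0)=0$.

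Otherwise, use the basis in Proposition \ref{str} $(b)$ and write $V_2^\perp=x_1\nu_1+x_2\nu_2$ with smooth $\nu_i$. Let $\nu_1^*,\nu_2^*,V_1^*$ be smooth fields dual to $\nu_1,\nu_2,V_1^\perp$, and set $V_2^*=(x_1\nu_1^*+x_2\nu_2^*)/|x|^2$. At $0$ we have
\begin{gather*}
y_2^\eta(\partial_i)=-\la\eta,\nu_i\ra,\qquad y_1^\eta(\partial_i)=\la\nabla_i\eta,V_1^\perp\ra-\la\eta,\nabla_iV_1^\perp\ra,\\
dy_2^\eta(\partial_1,\partial_2)=2\la\nabla_2\eta,\nu_1\ra-2\la\nabla_1\eta,\nu_2\ra.
\end{gather*}
These five numbers can be prescribed arbitrarily. So a displacement makes $y$, $dy_2$ and $A$ vanish at $0$. Then $\Sym\nabla y_2=\la A,V_2^\perp\ra=O(|x|^2)$. The second derivatives of a 1-form are linear combinations of the first derivatives of its symmetrized derivative, and hence $y_2=O(|x|^3)$.

In both cases, let $\chi$ be a logarithmic cutoff: $\chi=1$ for $|x|\le\tau^2$, $\chi=0$ for $|x|\geq\tau$, and $|\nabla^n\chi|\le\mathrm{const}\cdot|x|^{-n}/|\log\tau|$ for $n=1,2,3$. The pair \eqref{cut} agrees with $(A,y)$ near $0$, and we claim that its first component tends to $0$ in the norm $\|\cdot\|$ as $\tau\to0$. Observe that $\chi f\to0$ in the Sobolev space $W^{2,2}$ for every smooth $f$ with $f(0)=0$, since
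$$
\int_{\tau^2\le|x|\le\tau}\frac{dx}{|x|^2\log^2\tau}=\frac{2\pi}{|\log\tau|}.
$$
This takes care of $\chi A$. The term with the singular field $V_2^*$, and its first two derivatives, are $O(1/(|x||\log\tau|))$ on this annulus, so it also tends to $0$. If $V_j^*$ is smooth, write
$$
\Sym(d\chi\otimes y_j)=\Sym\nabla(\chi y_j)-\chi\la A,V_j\ra.
$$
The second summand tends to $0$ in $W^{2,2}$. Since $\delta\circ\Sym\nabla=0$, the norm $\|\Sym\nabla(\chi y_j)V_j^*\|$ is bounded by a multiple of the $W^{2,2}$ norm of $\chi y_j$, which tends to $0$ as well. Subtracting \eqref{cut} from $(A,y)$, for small $\tau$, we obtain $(b)$ and keep $(a)$.

\smallskip

{\it Step 4: The curves over $C$.} The field $\grad\rho$ is normal to the flats and to the $S$-orbits. So for $\eta=f\grad\rho$ we have $y_V^\eta(w)=2f\Hess\rho\,(w,V)$. By Proposition \ref{str} $(d)$, there is a function $f$, with compact support disjoint from $\theta^{-1}(F)$, for which this equals $-y_V(w)$ over $C\setminus F$. The displacement by $\eta$ gives $(c)$.
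\end{proof}

\section{Metrics of positive curvature}

We now pass from one leaf to the orbifold. All tensors in this section are supported near $\iota(\ZZ)$, and thus in the regular part of $O$. We integrate over $\ZZ$ with respect to its Haar measure.

\begin{lem}\label{ext}
Let $k$ be a smooth family of symmetric bilinear forms on the planes $E_z$, $z\in\ZZ$, that vanishes near $\theta^{-1}(F_0)$. Then there is a symmetric 2-tensor $h_k$ on $O$ with $h_k|_E=k$.
\end{lem}

\begin{proof}
By a partition of unity on $\ZZ$, we can assume that $k$ is supported in a small embedded sheet. By Proposition \ref{str} $(c)$, at most one other sheet is nearby. Moreover, there are 1-forms $\omega_1,\omega_2$ that vanish on the planes of the other sheet and restrict to a basis on the planes of the given one. Take $h_k=\sum f_{ij}\,\omega_i\omega_j$, where the $f_{ij}$ extend the coefficients of $k$.
\end{proof}

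\begin{lem}\label{real}
There is a symmetric 2-tensor $h$ on $O$ with $h|_E=0$ on $\ZZ$ and $\int_\ZZ\Phi(A_h)>0$.
\end{lem}

\begin{proof}
Take the pair in Proposition \ref{mode}, and a closed disc in the leaf that contains its support. The leaf is injective and transverse to the $S$-orbits. So the translates of the disc by a small neighborhood of $1\in S$ form an embedded product in $\ZZ$. Translate the pair, and multiply it by a bump function on this neighborhood. We obtain a smooth pair $(A,y)$ on $\ZZ$ that is admissible on every leaf and still satisfies $(b)$ and $(c)$. Since $\Phi$ is quadratic and involves only derivatives along the leaves, $\int_\ZZ\Phi(A)>0$. It remains to find $h$ with $A_h=A$.

We first construct $h_0$ such that, for all $z\in\ZZ$,
\begin{equation}\label{val}
h_0(X,X')=0,\qquad h_0(V,X)=y_V(X),\qquad X,X'\in E_z,\ V\in\fs.
\end{equation}
These conditions are pointwise and affine, so it suffices to solve them locally on $O$. Near the points over $F$ we take $h_0=0$, and along a single embedded sheet there is no obstruction. At a double point, let $V=w-w'$ and $V'$ be a basis of $\fs$. By Proposition \ref{str}, the tangent spaces of the two sheets span $E_z\oplus E_{z'}\oplus\R V'$. Conditions \eqref{val} prescribe $h_0$ on $E_z\times E_z$, on $E_{z'}\times E_{z'}$ and on $\R V'\times(E_z\oplus E_{z'})$. In addition they require
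$$
h_0(X,w')=-y_V(X)\ \text{ for }X\in E_z,\qquad h_0(w,X)=y_V(X)\ \text{ for }X\in E_{z'}.
$$
The only overlap is $h_0(w,w')$, which both equations set to zero by Proposition \ref{mode} $(c)$. So there is a smooth solution along $Y$. Extend it to a solution along each sheet, and then to a neighborhood, which is possible because the sheets intersect cleanly.

The pairs $(A,y)$ and $(A_{h_0},y)$ are both admissible. Hence $A-A_{h_0}$ is normal to the sheets, and it vanishes near $\theta^{-1}(F)$. It is therefore a finite sum of terms $k\otimes\grad f$, where $k$ is supported in a small sheet and $f$ vanishes on that sheet. Let $h_k$ be as in the proof of Lemma \ref{ext}. The tensor $-2fh_k$ vanishes on all the planes $E_z$. It contributes $k\otimes\grad f$ to $A_h$ on the given sheet. On the other sheet it contributes nothing, since it is quadratic in forms that vanish on the planes of that sheet. Adding these tensors to $h_0$ gives $h$.
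\end{proof}

\begin{lem}\label{av}
If $\Psi$ is a continuous function on $\ZZ$ with $\int_\ZZ\Psi>0$, there is a symmetric 2-tensor $h'$ on $O$ with $\Psi+\delta(h'|_E)>0$ everywhere on $\ZZ$.
\end{lem}

\begin{proof}
Otherwise, the Hahn--Banach theorem gives a probability measure $\sigma$ on $\ZZ$ that annihilates all the functions $\delta(h'|_E)$ and has $\int\Psi\,d\sigma\le0$. We show that $\sigma$ must be the Haar measure.

Write $\sigma=\sigma_0+\sigma_1$, where $\sigma_0$ is the restriction to $\theta^{-1}(F_0)$. By Lemma \ref{ext}, all second derivatives of $\sigma_1$ along the leaves vanish outside $\theta^{-1}(F_0)$, in the sense of distributions. Pull $\sigma_1$ back by the covering $\R^2\times S\to\ZZ$ given by the translates of a leaf, and integrate against a non-negative continuous function on $S$. The result is a measure with vanishing Hessian on the complement of a lattice in $\R^2$. Its density is affine and non-negative, hence constant. So $\sigma_1$ is invariant under translation along the leaves. As they are dense, it is a multiple of the Haar measure.

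It follows that $\sigma_0$ also annihilates all $\delta(h'|_E)$. Take $h'=f\gamma$, where $f$ restricts to $\cos^2\theta_1+\cos^2\theta_2$ on $\ZZ$; see \eqref{cay}. Then $\delta(h'|_E)=-\frac12(\partial_1^2+\partial_2^2)f$ is positive on $\theta^{-1}(F_0)$. Thus $\sigma_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
As we saw in Section 2, either $\gamma$ already has positive curvature for some labeling of the vertices, or the above lemmas apply. In the second case, take $h$ from Lemma \ref{real}, take $h'$ from Lemma \ref{av} with $\Psi=\Phi(A_h)$, and set
$$
\gamma_\e=\gamma+\e h+\e^2h'.
$$
Let $(z,\nu)$ be tubular coordinates around $\ZZ$ in the Grassmann bundle. Then
$$
\sec_{\gamma_\e}(z,\nu)=\mathcal Q_z(\nu,\e)+O\big((|\nu|+|\e|)^3\big),
$$
uniformly in $z$, where $\mathcal Q_z$ is a quadratic form. By Proposition \ref{bott}, $\mathcal Q_z(\cdot,0)$ is positive definite. By Lemma \ref{exp},
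$$
\min_\nu\mathcal Q_z(\nu,1)=\Phi(A_h)+\delta(h'|_E)>0.
$$
So $\mathcal Q_z$ is positive definite. Since $\ZZ$ is compact, $\sec_{\gamma_\e}>0$ on a fixed neighborhood of $\ZZ$ for all small $\e\neq0$. Outside this neighborhood $\sec_\gamma$ has a positive lower bound, and so $\sec_{\gamma_\e}>0$ there as well when $\e$ is small.
\end{proof}

Notice that the number of incidences entered only through Lemma \ref{good}. The proof applies to any two nondegenerate triangles that have a good pair of edges.

\section{Small singular sets}

We finally prove Theorem B, using the following facts from \cite[Section 1 and Proposition 3.7]{FZ}. The space $E_{p,q}$ is a manifold if $\gcd(p_1-q_{\sigma(1)},p_2-q_{\sigma(2)})=1$ for all $\sigma\in S_3$, which holds in all four cases. The isotropy group of the circle action over the vertex $\sigma$ is then cyclic of order
$$
\kappa_\sigma=|\det(P_1-Q_{\sigma(1)},\,P_2-Q_{\sigma(2)})|.
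$$
The group along each of the nine spheres is contained in the groups at its two vertices. Listing first the even and then the odd permutations, we obtain:
$$
\begin{array}{c|ccc|ccc}
(\sigma(1),\sigma(2))&(1,2)&(2,3)&(3,1)&(2,1)&(1,3)&(3,2)\\ \hline
i),\ ii)&2n-1&1&1&2n+3&1&1\\
iii)&1&7&13&1&1&1\\
iv)&7&19&49&1&1&1
\end{array}
$$
Here $i)$ is the case $n=1$. The actions are therefore almost free and effective. Orders at vertices of opposite parity are relatively prime, so no sphere is singular, and the singular loci are as stated.

In cases $i)$ and $ii)$, the vertices of $P$ are $(1,-n)$, $(1,n+1)$, $(0,0)$, and those of $Q$ are $(0,-1)$, $(0,1)$, $(2,1)$. The only incidence is $P_3\in[Q_1,Q_2]$. In cases $iii)$ and $iv)$, no vertex of either triangle lies in the other. Theorem A thus applies in all cases, which proves Theorem B.

\begin{thebibliography}{GFL2}

\bibitem[BH]{BH} S. Brendle and P.-K. Hung, {\it A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

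\bibitem[DJ]{DJ} J. DeVito and P. Johnson, {\it Curvature on Eschenburg spaces}, arXiv:2306.15510.

\bibitem[Es]{Es} J.-H. Eschenburg, {\it New examples of manifolds with strictly positive curvature}, Invent. Math. {\bf 66} (1982), 469--480.

\bibitem[FZ]{FZ} L. A. Florit and W. Ziller, {\it Orbifold fibrations of Eschenburg spaces}, Geom. Dedicata {\bf 127} (2007), 159--175; arXiv:math/0608745.

\bibitem[GFL1]{GFL1} S. Guo, E. X. Fang and J. Lu, {\it A metric with positive sectional curvature on $S^2\times S^3$}, arXiv:2608.22133.

\bibitem[GFL2]{GFL2} S. Guo, E. X. Fang and J. Lu, {\it A metric with positive sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.

\bibitem[Ja]{Ja} C. Jarlskog, {\it Commutator of the quark mass matrices in the standard electroweak model and a measure of maximal CP nonconservation}, Phys. Rev. Lett. {\bf 55} (1985), 1039--1042.

\bibitem[Ke]{Ke} M. Kerin, {\it On the curvature of biquotients}, Math. Ann. {\bf 352} (2012), 155--178.

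\bibitem[Ta]{Ta} K. Tapp, {\it Flats in Riemannian submersions from Lie groups}, Asian J. Math. {\bf 13} (2009), 459--464.

\bibitem[Wi]{Wi} B. Wilking, {\it Manifolds with positive sectional curvature almost everywhere}, Invent. Math. {\bf 148} (2002), 117--141.

\bibitem[WZ]{WZ} D. Wulle and M. Zarei, {\it On the geometry and topology of positively curved Eschenburg orbifolds}, arXiv:2409.19105.

\bibitem[Ye]{Ye} D. Yeroshkin, {\it Orbifold biquotients of $SU(3)$}, arXiv:1401.7565.

\end{thebibliography}

\end{document}
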